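\documentclass[11pt,letterpaper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{booktabs,tabularx,array}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=violet]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{defin}[theorem]{Definition}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
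\newcommand{\deq}{\coloneqq}
\newcommand{\T}{\mathsf{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\lsn}{\lesssim_n}
\newcommand{\dbar}{\bar\partial}
\newcommand{\lmax}{\lambda_{\max}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\gap}{gap}
\allowdisplaybreaks

\title{A one-sided spectral condition for sampling\\ interacting determinantal measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study determinantal measures reweighted by a pair interaction, that is, distributions $\nu(S)\propto|\det B_S|^2\exp(h\cdot\one_S+\frac12\one_S\cdot J\one_S)$ on $k$-subsets of $[n]$. These include the Slater--Jastrow states of variational Monte Carlo and determinantal point processes under soft linear constraints. We prove that if $J$ has zero diagonal and $\lmax(J)\le c\eta^2/\log n$, where $1/n\le\eta\le1/2$, then the down-up walk has spectral gap at least $\frac12k^{-1-\eta}$. Nothing is assumed about $B$, about $h$, or about the number and size of the negative eigenvalues of $J$. This gives a polynomial-time sampler and an FPRAS for repulsive interactions of any range and rank. The threshold is optimal up to a constant: the gap can be $\exp(-\Omega(n^{1/4}))$ when $\lmax(J)\le20/\log n$. We also show that linear images of determinantal measures become log-concave, up to a negligible error, after Gaussian smoothing at scale $\sqrt{\log n}$ times the largest column norm. The proofs rest on a correctness theorem for a complex Langevin diffusion.
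\end{abstract}

\section{Introduction}

Determinantal measures are among the few strongly dependent distributions that can be sampled exactly. Given $B\in\bC^{n\times k}$ of rank $k$, such a measure gives each $k$-subset $S\subseteq[n]$ the weight
\[
\mu(S)\deq|\det B_S|^2\,,
\]
where $B_S$ consists of the rows indexed by $S$. Free fermions, uniform spanning trees, and the determinantal point processes (DPPs) of machine learning all arise this way. They can be sampled by linear algebra~\cite{HKPV06}, or by a walk that exchanges one element at a time~\cite{AOR16,ALOV19}.

In many applications the determinant is only one factor of the target. The other is a pair interaction:
\begin{equation}\label{eq:target}
\nu(S)\propto|\det B_S|^2\exp\Bigl(h\cdot\one_S+\frac12\,\one_S\cdot J\one_S\Bigr)\,.
\end{equation}
In many-body physics, \eqref{eq:target} is the squared amplitude of a Slater--Jastrow wave function~\cite{Jas55}, and variational Monte Carlo samples it by moving one particle at a time~\cite{CCK77,BS17}. In machine learning, it is a DPP with a quadratic penalty for violating linear constraints. Sampling from constrained DPPs was posed as an open problem by Kulesza and Taskar~\cite{KT12}.

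In both settings the interaction is \emph{repulsive}: up to its diagonal, $J=-M$ with $M\succeq0$. The entries of $M$ may be small, but its norm and rank are not. A Coulomb tail on a three-dimensional lattice has norm $n^{2/3}$ times its largest entry, and every new constraint can raise the rank. This leads to our question.
\begin{center}
\emph{Can a determinantal measure be sampled efficiently under a repulsive\\ interaction of unbounded norm and rank?}
\end{center}

Existing methods give partial answers. Celis et al.~\cite{CDKSV17} impose hard integer constraints by polynomial interpolation, in time exponential in the number of constraints. The analyses of the exchange walk in~\cite{AOR16,ALOV19} use stability or log-concavity of the generating polynomial, and a pair interaction need not preserve either property. Dobrushin-type conditions~\cite{RK15} require the total influence on each element to be small, which excludes long-range interactions.

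More is known when $\mu$ is replaced by a product measure, so that \eqref{eq:target} becomes an Ising model. Glauber dynamics mixes rapidly when the spectrum of $J$ lies in a short interval~\cite{BB19,EKZ22}. Large negative eigenvalues can be handled at a cost exponential in their sum~\cite{KLR22}, and at polynomial cost for a single outlier along the all-ones vector~\cite{AKV24} or along a delocalized vector~\cite{MS25}. Closest in spirit to our work, Guo, Spielman, and Zhang~\cite{GSZ26} recently gave a one-sided spectral criterion for Ising models and applied it to vector balancing. These results do not apply to a general determinantal base measure, which has hard constraints and long-range correlations of its own.

\subsection{Contributions}

We answer the question positively, and determine up to a constant factor how large the entries of the interaction may be for the walk to mix rapidly. If $M\succeq0$ and $\max_jM_{jj}\le c/\log n$, then the down-up walk on \eqref{eq:target} mixes in polynomial time for every $B$ and $h$. So does the Metropolis chain with uniformly random single-particle moves. With a large constant in place of $c$, the gap can be $\exp(-n^{\Omega(1)})$. To our knowledge, this is the first polynomial-time guarantee for Slater--Jastrow states that places no restriction on the orbitals or on the range, rank, and norm of the repulsion. Table~\ref{tab:comparison} compares it with earlier results.

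\begin{table}[htbp]
\centering
\caption{Sampling with a repulsive interaction.}\label{tab:comparison}
\small
\renewcommand{\arraystretch}{1.2}
\begin{tabularx}{\linewidth}{@{}ll>{\raggedright\arraybackslash}Xl@{}}
\toprule
Work & Base measure & Repulsion & Time\\
\midrule
\cite{AOR16,ALOV19} & Determinantal & None & Polynomial\\
\cite{CDKSV17} & Determinantal & $p$ hard constraints, in unary & $n^{\cO(p)}$\\
\cite{EKZ22} & Product & Small operator norm & Polynomial\\
\cite{KLR22} & Product & Any negative outliers & Exponential in their sum\\
\cite{AKV24,MS25} & Product & One negative outlier & Polynomial\\
\textbf{This paper} & Determinantal & Any rank and norm, diagonal $\le c/\log n$ & Polynomial\\
\bottomrule
\end{tabularx}
\end{table}

The proof lifts the interaction to a Gaussian auxiliary field $g$. Given $g$, the interaction is linear in $\one_S$, so the sum over $S$ is a determinant. Since the interaction is repulsive, the field enters with an imaginary coefficient, and the resulting integral oscillates. We analyze it through its complex Langevin diffusion, using three facts.
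\begin{enumerate}
\item The Hessian of the log-determinant has positive semidefinite Hermitian part in a tube around the real fields. Hence the diffusion contracts, however large $M$ is.
\item A reflection symmetry centers the real part of $g$. Gaussian concentration then keeps the diffusion in the tube, and this is where $1/\log n$ comes from.
\item The error in estimating $\one_S$ by its complex conditional mean is a sum of antisymmetric terms over single exchanges. These cancel in pairs after short contour shifts, so the diffusion computes the correct marginals.
\end{enumerate}
Coupling two copies of the diffusion then bounds the covariance of $\nu$. The same bound yields our result on Gaussian smoothing.

\subsection{Other related works}

\paragraph{Spectral independence}
We pass from covariance bounds to mixing with the local-to-global theorem of Alev and Lau~\cite{AL20}, as in~\cite{ALO20}. Zero-freeness in a sector is known to imply spectral independence~\cite{AASV21}. Here we use a zero-free sector only for the base measure $\mu$, and we do not prove one for $\nu$.

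\paragraph{Complex Langevin}
The method is due to Parisi~\cite{Par83} and Klauder~\cite{Kla84}, and it can converge to a wrong answer. Aarts, Seiler, and Stamatescu~\cite{ASS10} gave its standard formal justification, in which time evolution is moved onto the observable and the Cauchy--Riemann equations are invoked. The role of confinement to a strip was studied for a one-variable model in~\cite{AGS13}. We follow the scheme of~\cite{ASS10}. The additional work is to bound all errors by an inverse polynomial in high dimension, even though the oscillatory integral may be exponentially smaller than the integral of its modulus.

\paragraph{Fermionic sampling}
Autoregressive variants of the Slater--Jastrow ansatz avoid Markov chains by changing the wave function~\cite{HWW22}. Log-concave polynomials have recently given efficient algorithms for Hubbard models with Kramers symmetry~\cite{RTPZ26}. That work concerns a different family of distributions.

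\section{Preliminaries}

Throughout, $1\le k<n$. For $u,v\in\bC^n$, we write $u\cdot v\deq\sum_ju_jv_j$ for the bilinear product and $u^*v$ for the Hermitian one, and $|u|$ for the Euclidean norm. For a matrix $H\succeq0$, let $\|v\|_H^2\deq v^*Hv$. The notation $a\lsn b$ means $a\le n^Cb$ for an absolute constant $C$. Since $n\ge2$, this also absorbs constant factors. The symbol $\xi$ always denotes a standard real Gaussian vector.

\subsection{Determinantal measures}

A $k$-set $S$ is a \emph{basis} if $\mu(S)>0$. We write $S\sim S'$ if $S$ and $S'$ are bases that differ by one exchange. For $w\in\bC^n$, let $e^w$ be the diagonal matrix with entries $e^{w_j}$, and let $\Gamma(w)\deq B^*e^wB$. By the Cauchy--Binet formula,
\[
\det\Gamma(w)=\sum_S\mu(S)\,e^{w\cdot\one_S}\,.
\]
Where $\Gamma(w)$ is invertible, let $m(w)$ and $H(w)$ be the gradient and Hessian of $\log\det\Gamma$. Differentiation gives
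\begin{equation}\label{eq:mH}
Y(w)\deq e^{w/2}B\,\Gamma(w)^{-1}B^*e^{w/2}\,,\qquad m_j=Y_{jj}\,,\qquad H_{jl}=\delta_{jl}Y_{jj}-Y_{jl}Y_{lj}\,.
\end{equation}
For real $h$, let $\mu_h$ be the probability measure proportional to $\mu(S)e^{h\cdot\one_S}$. Then $m(h)$ and $H(h)$ are the mean and covariance of $\one_S$ under $\mu_h$. The matrix $Y(h)$ is an orthogonal projection, so the Schur product theorem gives
\begin{equation}\label{eq:Hreal}
0\preceq H(h)\preceq\diag m(h)\preceq I\,.
\end{equation}

\subsection{The down-up walk}

\begin{defin}[Down-up walk]
Let $\nu$ be a distribution on $k$-subsets of $[n]$. From $S$, the down-up walk deletes a uniformly random element, and then draws the new state from $\nu$ conditioned to contain the remaining $k-1$ elements. It is reversible and has nonnegative spectrum. We denote its spectral gap by $\gap(\nu)$.
\end{defin}

Let $|R|=k-r$ with $r\ge2$ and $\nu(R\subseteq S)>0$. The \emph{local walk} at $R$ lives on the elements $j\notin R$ with $\nu(R\cup\{j\}\subseteq S)>0$. It moves from $j$ to $l\ne j$ with probability $\frac1{r-1}\,\nu(l\in S\mid R\cup\{j\}\subseteq S)$.

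\begin{lemma}[Alev and Lau~\cite{AL20}]\label{lem:AL}
Suppose that for $r=2,\dots,k$, every local walk with $|R|=k-r$ has second largest eigenvalue at most $\gamma_r<1$. Then $\gap(\nu)\ge\frac1k\prod_{r=2}^k(1-\gamma_r)$.
\end{lemma}

\subsection{Calculus on \texorpdfstring{$\bC^n$}{complex space}}

We regard $\bC^n$ as $\bR^{2n}$ and write $Df[v]$ for the real directional derivative. The symbols $\nabla f$ and $\Delta f$ denote the gradient and Laplacian of $f:\bC^n\to\bC$ in the variables $\re g$ only. We define $\dbar f\in\bC^n$ by
\[
v\cdot\dbar f\deq Df[\ii v]-\ii\,Df[v]\qquad\text{for }v\in\bR^n\,.
\]
Thus $\dbar$ obeys the product rule and vanishes on holomorphic functions. For any $v\in\bC^n$,
\begin{equation}\label{eq:Df}
Df[v]=v\cdot\nabla f+(\im v)\cdot\dbar f\,.
\end{equation}

\section{Main results}

\begin{theorem}\label{thm:main}
There is an absolute constant $c>0$ with the following property. Let $B\in\bC^{n\times k}$ have rank $k$, let $h\in\bR^n$, and let $1/n\le\eta\le1/2$. Let $J$ be real and symmetric with zero diagonal, and suppose that
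\[
\lmax(J)\le\frac{c\,\eta^2}{\log n}\,.
\]
Then the measure \eqref{eq:target} satisfies $\gap(\nu)\ge\frac12\,k^{-1-\eta}$. For $\eps\in(0,1)$, Algorithm~\ref{alg:walk} with $N\ge2k^{1+\eta}\,(k^2+\log(1/\eps))$ steps returns a sample within $\eps$ of $\nu$ in total variation. Moreover, the normalizing constant of $\nu$ admits a fully polynomial randomized approximation scheme (FPRAS).
\end{theorem}

\begin{remark}\label{rem:main}
The following points explain the scope of the theorem.
\begin{itemize}
\item If the interaction is $-M$ with $M\succeq0$, we may move its diagonal into $h$. The remaining matrix $J=\diag(M)-M$ satisfies $\lmax(J)\le\max_jM_{jj}$. So only the diagonal of $M$ has to be small.
\item Taking $\eta=1/\log n$ for $n\ge8$ gives $\gap(\nu)\ge1/(2ek)$ whenever $\lmax(J)\le c/\log^3n$. This is the order of the gap for independent coordinates.
\item Consider the Metropolis chain that proposes to exchange a uniform $j\in S$ with a uniform $l\notin S$. Its stationary flow from $S$ to $S'$ is $\min\{\nu(S),\nu(S')\}/(k(n-k))$, while that of the down-up walk is at most $\min\{\nu(S),\nu(S')\}/k$. Hence its gap is at least $\gap(\nu)/(n-k)$.
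\item Running times count arithmetic operations on real numbers.
\end{itemize}
\end{remark}

The theorem is proved in \S\ref{ssec:proofs}. The algorithm is the standard walk, and the diffusion of \S\ref{sec:CL} appears only in its analysis.

\begin{algorithm}[ht]
\caption{\textsc{DownUp}$(B,h,J,N)$}\label{alg:walk}
\begin{algorithmic}
\State Draw $S\sim\mu_h$ exactly, using~\cite{HKPV06}.
\For{$t=1$ to $N$}
\State Delete a uniformly random element of $S$, and call the result $R$.
\State Choose $l\notin R$ with probability proportional to $|\det B_{R\cup\{l\}}|^2\exp(h_l+\sum_{j\in R}J_{jl})$.
\State $S\gets R\cup\{l\}$.
\EndFor
\State \textbf{Return} $S$.
\end{algorithmic}
\end{algorithm}

\paragraph{Optimality}
The factor $1/\log n$ cannot be improved.

\begin{theorem}\label{thm:lower}
For infinitely many $n$, there are $B$ and a symmetric $J$ with zero diagonal and $\lmax(J)\le20/\log n$ such that the measure \eqref{eq:target} with $h=0$ has $\gap(\nu)\le4\exp(-n^{1/4}/4)$.
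\end{theorem}

\paragraph{Gaussian smoothing}
The covariance bound behind Theorem~\ref{thm:main} also has a geometric form.

\begin{theorem}\label{thm:smoothing}
Let $X\in\bR^{p\times n}$, with $p$ arbitrary, have columns of squared norm at most $c/(4\log n)$, and let $h\in\bR^n$.
\begin{enumerate}
\item If $S\sim\mu_h$ and $\xi\sim\cN(0,I_p)$ are independent, then the density $\varrho$ of $X\one_S+\xi$ satisfies $\nabla^2\log\varrho\preceq n^{-40}I_p$ on $\bR^p$.
\item If $\nu(S)\propto\mu_h(S)\exp(-\frac12|X\one_S-u|^2)$ for some $u\in\bR^p$, then for all $\lambda\in\bR^p$,
\[
\bE_\nu\exp\bigl(\lambda\cdot(X\one_S-\bE_\nu X\one_S)\bigr)\le\exp\bigl(\tfrac12(1+n^{-40})\,|\lambda|^2\bigr)\,.
\]
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:smoothing} is proved in \S\ref{ssec:proofs} and Theorem~\ref{thm:lower} in \S\ref{ssec:lower}.

\section{Analysis of the complex Langevin diffusion}\label{sec:CL}

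This section defines the diffusion and states the correctness theorem on which the upper bounds depend. We fix an absolute constant $A\ge1$, to be chosen in \S\ref{ssec:variance}, and set
\begin{equation}\label{eq:params}
c\deq\frac1{10^5(A+2)}\,,\qquad\sigma^2\deq\frac{c\,\eta^2}{\log n}\,,\qquad\rho\deq\frac\eta{32}\,,\qquad q\deq n^{-A}\,,\qquad T\deq q^{-1/8}\,.
\end{equation}
Note that $\sigma\le1$ and $1/\rho\lsn1$. The exponents hidden in $\lsn$ will never depend on $A$.

Let $X\in\bR^{n\times n}$ have columns of norm at most $\sigma$. Until the end of \S\ref{ssec:relative}, and again in \S\ref{sec:correctness}, we consider
\begin{equation}\label{eq:nuX}
\nu_h(S)\propto\mu(S)\exp\Bigl(h\cdot\one_S-\frac12\,|X\one_S|^2\Bigr)\,.
\end{equation}
This covers Theorem~\ref{thm:main}. Indeed, $X\deq(\sigma^2I-J)^{1/2}$ has columns of norm $\sigma$, and $\one_S\cdot J\one_S=\sigma^2k-|X\one_S|^2$.

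For $g\in\bC^n$, define
\[
w(g)\deq h+\ii X^\T g\,,\qquad\theta(g)\deq\im w(g)=X^\T\re g\,.
\]
The Hubbard--Stratonovich identity $e^{-|y|^2/2}=\bE e^{\ii\xi\cdot y}$ shows that the normalizing constant of $\nu_h$ is $\bE\det\Gamma(w(\xi))$. The corresponding action is $\frac12\,g\cdot g-\log\det\Gamma(w(g))$, and its gradient is $g-\ii Xm(w(g))$. This gradient has poles, so we modify it outside the tube
\[
\cT\deq\{g\in\bC^n:\|\theta(g)\|_\infty\le\rho/4\}\,.
\]
Membership in $\cT$ places no restriction on $\im g$.

Fix a smooth even function $\chi_0:\bR\to[0,1]$ that equals $1$ on $[-\frac12,\frac12]$ and vanishes outside $[-1,1]$. Fix a smooth odd function $\psi$ with $0\le\psi'\le1$, such that $\psi=0$ on $[-\frac14,\frac14]$ and $\psi'=1$ outside $[-\frac12,\frac12]$. Applying $\psi$ coordinatewise, let
\begin{equation}\label{eq:drift}
\chi(g)\deq\prod_{j=1}^n\chi_0\bigl(\theta_j(g)/\rho\bigr)\,,\quad\varphi(g)\deq\chi(g)\,m(w(g))\,,\quad b(g)\deq g-\ii X\varphi(g)+KX\psi\bigl(\theta(g)/\rho\bigr)\,.
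\end{equation}
Here $K\lsn1$ is chosen in Lemma~\ref{lem:dynamics}. By Lemma~\ref{lem:sector} below, $m\circ w$ is holomorphic near the support of $\chi$, so $\varphi$ is smooth when extended by zero. With $W$ a standard Brownian motion in $\bR^n$, the complex Langevin diffusion is
\begin{equation}\label{eq:SDE}
\dd g_t=-b(g_t)\,\dd t+\sqrt2\,\dd W_t\,.
\end{equation}

\begin{theorem}[Correctness]\label{thm:CL}
Let $g_0=\xi$ be independent of $W$. For every $h\in\bR^n$ and every $t\in[T,2T]$,
\[
\bigl|\bE\,\varphi(g_t)-\bE_{\nu_h}\one_S\bigr|\lsn q^{1/4}\,.
\]
\end{theorem}

The proof is in \S\ref{sec:correctness}, and uses from \S\ref{sec:mainproof} only Lemmas~\ref{lem:sector} and~\ref{lem:dynamics}. The idea is that $\xi+\ii X\one_S$ with $S\sim\nu_h$ is almost stationary for \eqref{eq:SDE}, when tested against almost holomorphic functions.

\section{Proof of the main theorem}\label{sec:mainproof}

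\subsection{The log-determinant in a complex field}

The first lemma says that a small imaginary field changes the marginals and the Hessian by a small \emph{relative} amount. An additive bound would not be enough, because the Hessian gets multiplied by $X$, whose norm is large.

\begin{lemma}\label{lem:sector}
Let $w=h+\ii\theta$ with $h,\theta\in\bR^n$ and $\|\theta\|_\infty\le r$. If $r\le\frac14$, then $\Gamma(w)$ is invertible and $\|Y(w)\|\le2$. If $r\le\frac18$, then for all $j$ and all $v,v'\in\bC^n$,
\begin{align}
|m_j(w)-m_j(h)|&\le3r\,m_j(h)\,,\label{eq:mrel}\\
\bigl|v^*(H(w)-H(h))\,v'\bigr|&\le3r\,\|v\|_{H(h)}\,\|v'\|_{H(h)}\,.\label{eq:Hrel}
\end{align}
\end{lemma}

\begin{proof}
Let the columns of $U$ be an orthonormal basis of the range of $e^{h/2}B$, and let those of $V$ be an orthonormal basis of its orthogonal complement. Put $\Theta\deq e^{\ii\theta}$, $N\deq U^*\Theta U$, and $N'\deq V^*\Theta^{-1}V$. Then $\|N-I\|\le r$ and $\|N'-I\|\le r$. Since $\Gamma(w)$ is congruent to $N$, it is invertible, and
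\[
Y(w)=\Theta^{1/2}UN^{-1}U^*\Theta^{1/2}\,,\qquad I-Y(w)=\Theta^{-1/2}V(N')^{-1}V^*\Theta^{-1/2}\,.
\]
The second identity holds because both sides are idempotents with the range of $\Theta^{-1/2}V$ as their range, and the range of $\Theta^{1/2}U$ as their kernel. The first gives $\|Y(w)\|\le1/(1-r)$.

Next, $m_j(w)=(U\,e^{\ii\theta_j}N^{-1}U^*)_{jj}$ and $m_j(h)=(UU^*)_{jj}$. Since $\|e^{\ii\theta_j}N^{-1}-I\|\le2r/(1-r)\le3r$, we obtain \eqref{eq:mrel}.

Finally, let $R_v\deq U^*\diag(v)\,V$. Diagonal matrices commute with $\Theta$, so \eqref{eq:mH} gives
\[
v^*H(w)\,v'=\tr\bigl(\diag(\bar v)\,Y\diag(v')\,(I-Y)\bigr)=\tr\bigl(R_v^*\,N^{-1}R_{v'}\,(N')^{-1}\bigr)\,.
\]
At $\theta=0$, this reads $v^*H(h)v'=\tr(R_v^*R_{v'})$, and in particular $\|R_v\|_{\rm F}=\|v\|_{H(h)}$. Now \eqref{eq:Hrel} follows from
\[
\|N^{-1}R_{v'}(N')^{-1}-R_{v'}\|_{\rm F}\le\bigl((1-r)^{-2}-1\bigr)\,\|R_{v'}\|_{\rm F}\le3r\,\|R_{v'}\|_{\rm F}\,.\qedhere
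\]
\end{proof}

By Cauchy's estimates, each partial derivative of each entry of $Y$ is bounded on $\{\|\im w\|_\infty\le\frac18\}$ by a constant that depends only on its order. Consequently, all derivatives of $\varphi$ and $b$ of positive order are bounded on $\bC^n$. Moreover, $|\varphi|$, $\|D\varphi\|$, and the derivative of $\varphi$ in $h$ are all $\lsn1$, uniformly in $g$, $h$, and $B$.

\subsection{Contraction and confinement}

\begin{lemma}\label{lem:dynamics}
One can choose $K\lsn1$, independently of $h$, so that the following hold.
\begin{enumerate}
\item For all $g,v\in\bC^n$, we have $\re v^*Db(g)[v]\ge\frac12|v|^2$ and $\|Db(g)\|\lsn1$. If $g\in\cT$, then $Db(g)$ and $D\varphi(g)$ are complex-linear.
\item Let $y\in\bR^n$ be arbitrary, and start \eqref{eq:SDE} from $g_0=\xi+\ii y$. Then $\bP(g_t\notin\cT)\le q$ for every $t\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For the first statement, let $s\deq X^\T\re v$ and $Q\deq\sum_j\psi'(\theta_j/\rho)\,s_j^2$. Differentiating \eqref{eq:drift},
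\[
\re v^*Db[v]=|v|^2+\chi\,\re\bigl[(X^\T v)^*H(w)\,(X^\T v)\bigr]+D\chi[v]\,\re(-\ii\,v^*Xm)+\frac K\rho\,Q\,.
\]
The second term is nonnegative by \eqref{eq:Hrel}. If $\chi_0'(\theta_j/\rho)\ne0$, then $\psi'(\theta_j/\rho)=1$, so $|D\chi[v]|\lsn\sqrt Q$. Also, $|Xm|\le2n$ on the support of $\chi$. Hence the third term is at least $-\frac12|v|^2-n^CQ$ for an absolute constant $C$, and we take $K=n^C$. Near $\cT$ we have $\chi=1$, and on $\cT$ we have $\psi'(\theta_j/\rho)=0$. This gives complex-linearity.

For the second statement, note that $w(-\bar g)=\overline{w(g)}$. Since $\det\Gamma$ has real coefficients as a polynomial in the $e^{w_j}$, we have $m(\bar w)=\overline{m(w)}$. As $\chi_0$ is even and $\psi$ is odd, it follows that
\[
b(-\bar g)=-\overline{b(g)}\,.
\]
So replacing $(\xi,W)$ by $(-\xi,-W)$ replaces $g_t$ by $-\bar g_t$. In particular, $\theta_j(g_t)$ has a symmetric distribution.

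Now shift $\xi$ by $\xi'$ and $W$ by $\int_0^\cdot u_s\,\dd s$. By the first statement, $g_t$ moves by at most
\[
e^{-t/2}\,|\xi'|+\sqrt2\int_0^te^{-(t-s)/2}\,|u_s|\,\dd s\le\sqrt3\,\bigl(|\xi'|^2+\|u\|_{L^2}^2\bigr)^{1/2}\,.
\]
Thus $\theta_j(g_t)$ is $\sqrt3\,\sigma$-Lipschitz in the Cameron--Martin norm. Gaussian concentration~\cite{Led96} and a union bound give
\[
\bP(g_t\notin\cT)\le2n\exp\Bigl(-\frac{\rho^2}{96\,\sigma^2}\Bigr)\le2n\cdot n^{-(A+2)}\le q\,.\qedhere
\]
\end{proof}

\subsection{Variance bound}\label{ssec:variance}

We bound the response of the marginals to a change of field by running two diffusions with the same noise. From now on, $z\deq\one_S$ and $p_j\deq\nu_h(j\in S)$.

\begin{lemma}\label{lem:variance}
If $A$ is a sufficiently large absolute constant, then for all $h,a,\lambda\in\bR^n$,
\begin{equation}\label{eq:variance}
\var_{\nu_h}(a\cdot z+\lambda\cdot Xz)\le\Bigl(1+\frac\eta2\Bigr)\sum_ja_j^2\,p_j+|\lambda|^2+n^{-40}\,(|a|^2+|\lambda|^2)\,.
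\end{equation}
\end{lemma}

\begin{proof}
Assume that $|a|^2+|\lambda|^2=1$. Let $\tau\deq q^{1/12}$, $u\deq a+X^\T\lambda$, and $h'\deq h+\tau u$. Primes on $b$, $\varphi$, and $g_t$ refer to the field $h'$. Start $g_t$ and $g_t'$ from the same point $\xi$ and drive them with the same $W$. Let
\[
\delta_t\deq g_t'-g_t\,,\qquad\beta_t\deq b'(g_t')-b(g_t)=-\dot\delta_t\,,\qquad E_t\deq\delta_t-2\ii\tau\lambda\,.
\]
We have $\sup_g|b'(g)-b(g)|\lsn\tau$. By Lemma~\ref{lem:dynamics}, it follows that $|\delta_t|$, $|\beta_t|$, and $|E_t|$ are $\lsn\tau$ for all $t$, almost surely.

\emph{A pointwise inequality.} Suppose that $g_t,g_t'\in\cT$, and drop the time index. Let $w\deq h+\ii X^\T g$ and $w'\deq h'+\ii X^\T g'$. With $\tilde\delta\deq\delta-\ii\tau\lambda$,
\[
v\deq w'-w=\tau a+\ii X^\T\tilde\delta\,.
\]
The imaginary parts along the segment from $w$ to $w'$ are bounded by $\rho$. Define
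\[
\zeta\deq m(w')-m(w)=\int_0^1H(w+sv)\,v\,\dd s\,,\qquad\bar H\deq\int_0^1H(\re w+s\re v)\,\dd s\,.
\]
By \eqref{eq:Hrel} and the Cauchy--Schwarz inequality, $\re v^*\zeta\ge(1-3\rho)\|v\|_{\bar H}^2$ and $|a\cdot\zeta|\le(1+3\rho)\|a\|_{\bar H}\|v\|_{\bar H}$. Maximizing over $\|v\|_{\bar H}$ gives
\begin{equation}\label{eq:quad}
2\tau\re(a\cdot\zeta)-\re v^*\zeta\le\frac{(1+3\rho)^2}{1-3\rho}\,\tau^2\,\|a\|_{\bar H}^2\,.
\end{equation}
On the other hand, $E=\tilde\delta-\ii\tau\lambda$ and $\beta=\tilde\delta+\ii\tau\lambda-\ii X\zeta$. Also, $\ii X^\T E=v-2\tau a+\tau u$. Therefore,
\begin{equation}\label{eq:energy}
\re E^*\beta=|\tilde\delta|^2-\tau^2|\lambda|^2+\re v^*\zeta-2\tau\re(a\cdot\zeta)+\tau\re(u\cdot\zeta)\,.
\end{equation}
By \eqref{eq:Hreal}, $m$ is $1$-Lipschitz on $\bR^n$. Using \eqref{eq:Hreal} again and then \eqref{eq:mrel},
\[
\|a\|_{\bar H}^2\le\sum_ja_j^2\,m_j(\re w)+|v|\le\frac1{1-3\rho}\sum_ja_j^2\,\re m_j(w)+|v|\,,
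\]
and $|v|\lsn\tau$. Let $\Lambda\deq(1+3\rho)^2/(1-3\rho)^2$, which is at most $1+\eta/2$. Combining these bounds with $\re E^*\beta=-\frac12\frac{\dd}{\dd t}|E|^2$, we get
\begin{equation}\label{eq:pointwise}
\tau\re\bigl[u\cdot(\varphi'(g_t')-\varphi(g_t))\bigr]\le\tau^2\Bigl(\Lambda\sum_ja_j^2\,\re\varphi_j(g_t)+|\lambda|^2\Bigr)-\frac12\,\frac{\dd}{\dd t}|E_t|^2+n^C\tau^3\,.
\end{equation}

\emph{Averaging.} At each time, the event $\{g_t,g_t'\in\cT\}$ fails with probability at most $2q$. When it fails, every term in \eqref{eq:pointwise} is still $\lsn1$ in absolute value. Take expectations and average over $t\in[T,2T]$. The time derivative contributes at most $n^C\tau^2/T$. Applying Theorem~\ref{thm:CL} with the fields $h$ and $h'$,
\[
\tau\,u\cdot(\bE_{\nu_{h'}}z-\bE_{\nu_h}z)\le\tau^2\Bigl(\Lambda\sum_ja_j^2\,p_j+|\lambda|^2\Bigr)+n^C\Bigl(\tau^3+\frac{\tau^2}T+q^{1/4}\Bigr)\,.
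\]
Since $|u\cdot z|\lsn1$, Taylor's theorem shows that the left side differs from $\tau^2\var_{\nu_h}(u\cdot z)$ by at most $n^C\tau^3$. Divide by $\tau^2$. The total error is at most $n^Cq^{1/12}$ for an absolute constant $C$ that does not depend on $A$. We now fix $A\deq12\,(C+40)$.
\end{proof}

\subsection{Removing the additive error}\label{ssec:relative}

Spectral independence requires a bound relative to the marginals, which can be far smaller than $n^{-40}$. We obtain it from the fact that \eqref{eq:variance} holds for every field.

\begin{lemma}\label{lem:relative}
For every $h\in\bR^n$, we have $\cov_{\nu_h}(z)\preceq(1+\eta)\diag(p)$.
\end{lemma}

\begin{proof}
Fix $j\ne l$, and let $P_{st}\deq\nu_h(z_j=s,\,z_l=t)$. We claim that
\begin{equation}\label{eq:odds}
P_{11}P_{00}\le2500\,P_{10}P_{01}\,.
\end{equation}
Suppose not. Changing $h_j$ and $h_l$ multiplies $(P_{00},P_{10},P_{01},P_{11})$ by a multiple of $(1,x,x',xx')$, for arbitrary $x,x'>0$. So we can arrange that $P_{11}=P_{00}/4$ and that $P_{10},P_{01}\le P_{00}/100$. Then $z_j+z_l$ takes the values $0,1,2$ with probabilities proportional to $1,s,\frac14$, where $s\le\frac1{50}$. Its mean is at most $0.41$, and its variance is at least $(1.27)^{-2}>0.6$. But \eqref{eq:variance} with $\lambda=0$ bounds the variance by $\frac54\cdot0.41+2n^{-40}<0.6$. This proves \eqref{eq:odds}. Since $\cov(z_j,z_l)=P_{11}P_{00}-P_{10}P_{01}$, it follows that
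\begin{equation}\label{eq:entry}
|\cov(z_j,z_l)|\le2500\,p_jp_l\,.
\end{equation}

Discard the elements with $p_j=0$, and let $\Sigma\deq\diag(p)^{-1/2}\cov(z)\diag(p)^{-1/2}$. Call $j$ \emph{light} if $p_j<n^{-32}$, and \emph{heavy} otherwise. By \eqref{eq:variance}, the block of $\Sigma$ indexed by heavy elements has norm at most $1+\eta/2+n^{-8}$. The diagonal entries at light elements are at most $1$. By \eqref{eq:entry}, all remaining entries are at most $2500\,n^{-16}$ in absolute value, so together they form a matrix of norm at most $2500\,n^{-15}$. Finally, $n^{-8}+2500\,n^{-15}\le1/(2n)\le\eta/2$.
\end{proof}

\subsection{Proof of Theorems~\ref{thm:main} and~\ref{thm:smoothing}}\label{ssec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $\nu=\nu_h$ as in \eqref{eq:nuX}. Let $|R|=k-r$ with $r\ge2$ and $\nu(R\subseteq S)>0$. The measure conditioned on $R\subseteq S$ is the limit of $\nu_{h+s\one_R}$ as $s\to\infty$, so it satisfies the conclusion of Lemma~\ref{lem:relative}. Let $p$ and $\Sigma$ be its marginals and normalized covariance on the state space of the local walk at $R$. This walk is similar to the symmetric matrix
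\[
\frac1{r-1}\,\bigl(\Sigma+\sqrt p\,\sqrt p^{\,\T}-I\bigr)\,,
\]
for which $\sqrt p$ is an eigenvector with eigenvalue $1$. On the orthogonal complement of $\sqrt p$, all eigenvalues are at most $\eta/(r-1)$. By Lemma~\ref{lem:AL} and the inequality $1-\eta x\ge(1-x)^\eta$, for $k\ge2$ we get
\[
\gap(\nu)\ge\frac1k\prod_{l=1}^{k-1}\Bigl(1-\frac\eta l\Bigr)\ge\frac{1-\eta}k\prod_{l=2}^{k-1}\Bigl(1-\frac1l\Bigr)^\eta\ge\frac12\,k^{-1-\eta}\,.
\]
For $k=1$, the walk mixes in one step.

Since $0\le|X\one_S|^2\le k^2$, the initial distribution satisfies $\mu_h/\nu\le e^{k^2/2}$. After $N$ steps, the total variation distance is therefore at most $\exp(k^2/4-N\gap(\nu))$, which proves the bound on $N$.

For counting, let $Z_t$ be the normalizing constant of \eqref{eq:nuX} with $X$ replaced by $\sqrt t\,X/k$, for $t=0,\dots,k^2$. Then $Z_0=\det\Gamma(h)$. The ratio $Z_{t+1}/Z_t$ is the mean of $\exp(-|X\one_S|^2/(2k^2))\in[e^{-1/2},1]$ under a measure to which the bounds above apply. Estimating each ratio by an empirical mean gives an FPRAS for $Z_{k^2}$. This is the normalizing constant of \eqref{eq:target}, up to the known factor $e^{\sigma^2k/2}$.
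\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:smoothing}]
Write $X=OX'$, where $X'\deq(X^\T X)^{1/2}$ and $\|O\|\le1$. The matrices $X$ and $X'$ have the same column norms, and $|X\one_S|=|X'\one_S|$. For $u\in\bR^p$, the measure $\nu^u(S)\propto\mu_h(S)\exp(-\frac12|X\one_S-u|^2)$ has the form \eqref{eq:nuX} with matrix $X'$ and field $h+X^\T u$. Lemma~\ref{lem:variance} with $a=0$ and $\eta=\frac12$ gives
\[
\cov_{\nu^u}(X\one_S)\preceq(1+n^{-40})\,I_p\qquad\text{for all }u\,.
\]
The first statement follows because $\nabla^2\log\varrho(u)=\cov_{\nu^u}(X\one_S)-I_p$. The second follows because the function $\lambda\mapsto\log\bE_{\nu^u}e^{\lambda\cdot X\one_S}$ has Hessian $\cov_{\nu^{u+\lambda}}(X\one_S)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}\label{ssec:lower}

The example couples many integer-valued counts to a common one. Each of them contributes a small periodic potential, and these potentials add up to a barrier.

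\begin{proof}
Let $L$ be a large even integer, $N\deq4L^2$, $k\deq N(L^2+1)$, and $n\deq2k$. Let the rows of $B$ be the standard basis vectors of $\bR^k$, each repeated twice. A basis then consists of one element from each of $k$ pairs, and all bases have equal weight. Label the two elements of each pair by $+$ and $-$. Divide the pairs into groups $0,1,\dots,L^2$ of size $N$, and let $t_r\in\bZ$ be half the sum of the chosen labels in group $r$. Under the base measure, the $t_r$ are independent with law $\omega(t)\deq2^{-N}\binom N{N/2+t}$. The product formula for $\omega(t)/\omega(0)$ gives
\begin{equation}\label{eq:binomial}
(1-2t^2/N)\,\omega(0)\le\omega(t)\le\omega(0)\qquad\text{for all }t\in\bZ\,.
\end{equation}

Let $s^2\deq2\pi^2/\log L$. Define $X\in\bR^{L^2\times n}$ as follows. An element with label $\pm$ has column $\pm\frac s2\,e_r$ if it lies in group $r\ge1$, and column $\mp\frac s{2L}\sum_re_r$ if it lies in group $0$. All columns have norm $s/2$, and $(X\one_S)_r=s\,(t_r-t_0/L)$. The matrix $J\deq\frac{s^2}4I-X^\T X$ has zero diagonal, and for large $L$,
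\[
\lmax(J)\le\frac{\pi^2}{2\log L}\le\frac{20}{\log n}\,.
\]
Summing over $t_1,\dots,t_{L^2}$, we find
\[
\nu(t_0=t)\propto\omega(t)\,F(t/L)^{L^2}\,,\qquad F(x)\deq\sum_{u\in\bZ}\omega(u)\,e^{-s^2(u-x)^2/2}\,.
\]
By Poisson summation,
\[
\sum_{u\in\bZ}e^{-s^2(u-x)^2/2}=\frac{\sqrt{2\pi}}s\sum_{r\in\bZ}L^{-r^2}\cos(2\pi rx)\,.
\]
The last sum is at most $1$ at $x=\frac12$, and at least $1+2/L$ at $x=1$. Since $\sum_uu^2e^{-s^2(u-1)^2/2}=\cO(s^{-3})$, the bounds \eqref{eq:binomial} give
\[
\frac{F(1)}{F(1/2)}\ge1+\frac2L-\cO\Bigl(\frac1{Ns^2}\Bigr)\ge1+\frac1L\,,\qquad\frac{\omega(L)}{\omega(L/2)}\ge\frac12\,.
\]
Hence $\nu(t_0=L/2)\le2e^{-L/2}\,\nu(t_0=L)$.

The event $\{t_0>L/2\}$ has probability at least $\nu(t_0=L)$, and at most $\frac12$ by symmetry. One step changes $t_0$ by at most $1$, so the stationary flow out of this event is at most $\nu(t_0=L/2)$. Using its indicator as a test function gives $\gap(\nu)\le4e^{-L/2}$. Finally, $L\ge n^{1/4}/2$.
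\end{proof}

\section{Proof of correctness of the diffusion}\label{sec:correctness}

In this section $h$ is fixed, $\nu\deq\nu_h$, and
\[
g_\star\deq\xi+\ii X\one_S\,,\qquad S\sim\nu\text{ independent of }\xi\,.
\]
We want to show that $m(w(g_\star))$ behaves like the conditional mean of $\one_S$ given $g_\star$. For entire test functions, one would move all the contours $\bR^n+\ii X\one_S$ to $\bR^n$. Our test functions are only approximately holomorphic, and such long moves could amplify the error exponentially. We therefore move contours only between adjacent bases.

\subsection{An exchange identity}

\begin{lemma}\label{lem:exchange}
There are holomorphic functions $\kappa_{SS'}=\kappa_{S'S}$ on $\{\|\im w\|_\infty<\frac14\}$, indexed by the pairs $S\sim S'$ and bounded by $2$, such that for every basis $S$,
\begin{equation}\label{eq:exchange}
m(w)-\one_S=\sum_{S'\sim S}\kappa_{SS'}(w)\,\sqrt{\frac{\mu(S')}{\mu(S)}}\;e^{w\cdot(\one_{S'}-\one_S)/2}\;(\one_{S'}-\one_S)\,.
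\end{equation}
\end{lemma}

\begin{proof}
Let $\Pi$ be the $n\times n$ matrix whose columns indexed by $S$ are those of $BB_S^{-1}$, and whose other columns vanish. Let $P\deq B\,\Gamma(w)^{-1}B^*e^w=e^{-w/2}Ye^{w/2}$. Both are idempotents whose range is that of $B$, so $\Pi P=P$ and $P\Pi=\Pi$. The $S\times S$ block of $\Pi$ is the identity. Reading off diagonal entries,
\[
m_l=\sum_{j\in S}\Pi_{lj}P_{jl}\quad(l\notin S)\,,\qquad m_j-1=-\sum_{l\notin S}\Pi_{lj}P_{jl}\quad(j\in S)\,.
\]
That is,
\begin{equation}\label{eq:oneside}
m(w)-\one_S=\sum_{j\in S,\;l\notin S}\Pi_{lj}\,Y_{jl}\,e^{(w_l-w_j)/2}\,(e_l-e_j)\,.
\end{equation}
Let $S'\deq S\setminus\{j\}\cup\{l\}$, and order the rows of $B_{S'}$ so that row $l$ takes the place of row $j$. By Cramer's rule, $\Pi_{lj}=\det B_{S'}/\det B_S$. This vanishes unless $S'$ is a basis, in which case it equals $\alpha\sqrt{\mu(S')/\mu(S)}$ with $|\alpha|=1$.

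Replacing $B$ by its complex conjugate leaves $\mu$ and $m$ unchanged, conjugates $\alpha$, and transposes $Y$. Averaging the two versions of \eqref{eq:oneside} gives \eqref{eq:exchange} with
\[
\kappa_{SS'}\deq\frac12\,(\alpha\,Y_{jl}+\bar\alpha\,Y_{lj})\,.
\]
Interchanging $S$ and $S'$ swaps $j$ with $l$ and $\alpha$ with $\bar\alpha$, so $\kappa$ is symmetric. It is bounded by $2$ by Lemma~\ref{lem:sector}.
\end{proof}

\subsection{Approximate stationarity}

Call $f:\bC^n\to\bC$ \emph{regular} if it is smooth and bounded, with bounded derivatives of every order. We measure its failure to be holomorphic by
\[
\mathsf e(f)\deq\sup_{y\in\bR^n}\bigl(\bE\,|\dbar f(\xi+\ii y)|^2\bigr)^{1/2}\,.
\]

\begin{lemma}\label{lem:stein}
Let $f$ be regular, and let $a\in\bR^n$ with $|a|\le1$. Then
\[
\Bigl|\bE\bigl[\chi(g_\star)\,\bigl(a+X^\T\nabla f(g_\star)\bigr)\cdot\bigl(m(w(g_\star))-\one_S\bigr)\bigr]\Bigr|\lsn(1+\Lip f)\,q+\mathsf e(f)\,.
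\]
\end{lemma}

\begin{proof}
Substitute \eqref{eq:exchange}, so that the expectation becomes a sum over ordered pairs $S\sim S'$. Fix such a pair, and let
\[
\epsilon\deq\one_{S'}-\one_S\,,\qquad d\deq X\epsilon\,,\qquad y\deq\tfrac12X(\one_S+\one_{S'})\,,
\]
so that $|d|\le2$. Define
\[
F(g)\deq\chi(g)\,\kappa_{SS'}(w(g))\,\bigl(a\cdot\epsilon+d\cdot\nabla f(g)\bigr)\,.
\]
Let $\gamma(g)\deq(2\pi)^{-n/2}e^{-g\cdot g/2}$, which is entire. At $g=\xi+\ii X\one_S$, we have $w(g)\cdot\epsilon=h\cdot\epsilon-X\one_S\cdot d+\ii\,\xi\cdot d$. Comparing this with the ratio $\nu(S')/\nu(S)$,
\begin{align*}
\nu(S)\,\sqrt{\frac{\mu(S')}{\mu(S)}}\;e^{w(g)\cdot\epsilon/2}\,\gamma(\xi)
&=\sqrt{\nu(S)\,\nu(S')}\;e^{|d|^2/4+\ii\xi\cdot d/2}\,\gamma(\xi)\\
&=\sqrt{\nu(S)\,\nu(S')}\;e^{|d|^2/8}\,\gamma(g-\ii y)\,.
\end{align*}
Reversing the pair changes the signs of $\epsilon$, $d$, and $F$, and leaves $y$ unchanged. Hence the two orientations together contribute
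\begin{equation}\label{eq:pair}
\sqrt{\nu(S)\,\nu(S')}\;e^{|d|^2/8}\,\bigl(I(-\tfrac12)-I(\tfrac12)\bigr)\,,\qquad I(s)\deq\int_{\bR^n}\Psi(x+\ii y+\ii sd)\,\dd x\,,
\end{equation}
where $\Psi(g)\deq\gamma(g-\ii y)\,F(g)$.

Write $\partial_d\deq d\cdot\nabla$ and $\dbar_d\deq d\cdot\dbar$. The integral of $\partial_d\Psi$ over the contour vanishes, so $I'(s)=\int\dbar_d\Psi$. The factors $\gamma$ and $\kappa_{SS'}$ are holomorphic. Using the product rule and then integrating by parts once,
\[
I'(s)=\int\gamma\,\kappa_{SS'}\,(\dbar_d\chi)\,(a\cdot\epsilon+\partial_df)\,\dd x-\int\partial_d(\gamma\,\chi\,\kappa_{SS'})\;\dbar_df\,\dd x\,.
\]
For $|s|\le\frac12$, we have $|\gamma(x+\ii sd)|\le e^{1/2}\gamma(x)$. The function $\dbar_d\chi$ is $\lsn1$ and vanishes on $\cT$. By Lemma~\ref{lem:dynamics} at $t=0$, the first integral is therefore $\lsn(1+\Lip f)\,q$ in absolute value. In the second integral, Cauchy's estimates give $|\partial_d(\gamma\chi\kappa_{SS'})|\lsn(1+|x|)\,\gamma(x)$. By the Cauchy--Schwarz inequality, that integral is $\lsn\mathsf e(f)$ in absolute value.

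It remains to sum \eqref{eq:pair} over pairs. Each basis has at most $n^2$ neighbors, so $\sum\sqrt{\nu(S)\,\nu(S')}\le\sum\frac12\,(\nu(S)+\nu(S'))\le n^2$.
\end{proof}

Let $\cL f\deq\Delta f-Df[b]$ be the generator of \eqref{eq:SDE}.

\begin{lemma}\label{lem:stationary}
If $f$ is regular, then $|\bE\,\cL f(g_\star)|\lsn(1+\Lip f)\sqrt q+\mathsf e(f)$.
\end{lemma}

\begin{proof}
By \eqref{eq:drift},
\[
b(g_\star)=\xi-\ii\chi\,X(m-\one_S)+r\,,\qquad r\deq\ii\,(1-\chi)\,X\one_S+KX\psi(\theta/\rho)\,,
\]
with all functions evaluated at $g_\star$. Hence \eqref{eq:Df} gives
\[
\cL f(g_\star)=(\Delta f-\xi\cdot\nabla f)+\ii\chi\,(X^\T\nabla f)\cdot(m-\one_S)-r\cdot\nabla f-(\im b)\cdot\dbar f\,.
\]
The first term has mean zero, by Gaussian integration by parts conditionally on $S$. The mean of the second is bounded by Lemma~\ref{lem:stein} with $a=0$. For the third, $r$ vanishes when $g_\star\in\cT$, and $|r|\lsn1+|\xi|$ always, so $\bE|r|\lsn\sqrt q$. For the last, $|\im b(g_\star)|\lsn1$ and $\bE|\dbar f(g_\star)|\le\mathsf e(f)$.
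\end{proof}

\subsection{Proof of Theorem~\ref{thm:CL}}

\begin{proof}
Fix a coordinate $j$, and let $f_t(g)\deq\bE[\varphi_j(g_t)\mid g_0=g]$. The noise is additive and $b$ has bounded derivatives. So $f_t$ is regular, with bounds that are locally uniform in $t$, and $\partial_tf_t=\cL f_t$.

\emph{The semigroup almost preserves holomorphy.} Let $\Phi_t$ be the derivative of $g_t$ with respect to $g_0$. It solves $\dot\Phi_t=-Db(g_t)\,\Phi_t$, so Lemma~\ref{lem:dynamics} gives $\|\Phi_t\|\le e^{-t/2}$. In particular,
\begin{equation}\label{eq:lip}
\Lip f_t\lsn e^{-t/2}\,.
\end{equation}
For a real unit vector $v$, let $U_t\deq\Phi_t[\ii v]-\ii\,\Phi_t[v]$. Then $U_0=0$ and
\[
\dot U_t=-Db(g_t)[U_t]-\bigl(Db(g_t)[\ii\,\Phi_tv]-\ii\,Db(g_t)[\Phi_tv]\bigr)\,.
\]
The term in parentheses vanishes when $g_t\in\cT$, and is $\lsn1$ otherwise. By the monotonicity of $b$, we get $|U_t|\lsn\int_0^t\one\{g_s\notin\cT\}\,\dd s$. Next,
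\[
v\cdot\dbar f_t(g)=\bE\Bigl[D\varphi_j(g_t)[U_t]+\bigl(D\varphi_j(g_t)[\ii\,\Phi_tv]-\ii\,D\varphi_j(g_t)[\Phi_tv]\bigr)\Bigm|g_0=g\Bigr]\,,
\]
and again the term in parentheses vanishes when $g_t\in\cT$. With $\pi_s(g)\deq\bP(g_s\notin\cT\mid g_0=g)$, this yields
\[
|\dbar f_t(g)|\lsn\pi_t(g)+\int_0^t\pi_s(g)\,\dd s\,.
\]
Lemma~\ref{lem:dynamics} shows that $\bE\,\pi_s(\xi+\ii y)^2\le\bE\,\pi_s(\xi+\ii y)\le q$ for every $y$. By Minkowski's inequality,
\[
\mathsf e(f_t)\lsn(1+t)\sqrt q\,.
\]

\emph{Conclusion.} Integrating Lemma~\ref{lem:stationary} in time,
\[
|\bE f_t(g_\star)-\bE\,\varphi_j(g_\star)|\le\int_0^t|\bE\,\cL f_s(g_\star)|\,\dd s\lsn(1+t)^2\sqrt q\,.
\]
Lemma~\ref{lem:stein} with $f=0$ and $a=e_j$, together with $\bE[1-\chi(g_\star)]\le q$, gives
\[
|\bE\,\varphi_j(g_\star)-\nu(j\in S)|\lsn q\,.
\]
Finally, $|g_\star-\xi|\le n$, so \eqref{eq:lip} gives $|\bE f_t(\xi)-\bE f_t(g_\star)|\lsn e^{-t/2}$. For $t\in[T,2T]$ with $T=q^{-1/8}$, both $(1+t)^2\sqrt q$ and $e^{-t/2}$ are $\cO(q^{1/4})$. Adding the three bounds proves the theorem.
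\end{proof}

\section{Examples}

We list some distributions covered by Theorem~\ref{thm:main}, taking $\eta=\frac12$.
\begin{itemize}
\item \textbf{Slater--Jastrow states.} Let the columns of $B$ be arbitrary orbitals on $n$ sites, and consider the wave function
\[
\Psi(S)=\det B_S\,\exp\Bigl(-\frac14\sum_{j,l\in S}M_{jl}\Bigr)\,.
\]
Then $|\Psi|^2$ can be sampled in polynomial time if $M\succeq0$ and $\max_jM_{jj}\le c/(4\log n)$. Spin is included by taking two copies of the sites and a block-diagonal $B$.

For instance, let the sites $r_j$ form a cube in $\bZ^3$, and let $M_{jl}=\alpha\,(1+|r_j-r_l|^2)^{-1/2}$. This kernel is a mixture of Gaussian kernels, hence positive semidefinite. Its norm and row sums are of order $\alpha n^{2/3}$, and its trace is $\alpha n$. A constant bound on any of these forces $\alpha$ to be polynomially small, while our theorem allows $\alpha$ of order $1/\log n$.

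\item \textbf{DPPs with soft constraints.} Let $L\succeq0$ be a $k\times k$ kernel, and let $B$ be the $2k\times k$ matrix obtained by stacking $L^{1/2}$ on top of $I_k$. By the Cauchy--Binet formula, $R\deq S\cap[k]$ has probability proportional to $\det L_{R,R}$ under $\mu$. Let $C\in\bR^{p\times k}$ be any constraint matrix, padded with $k$ zero columns, and let $u\in\bR^p$. We obtain a polynomial-time sampler and an FPRAS for
\[
\nu(R)\propto\det(L_{R,R})\,\exp\Bigl(-\frac{|C\one_R-u|^2}{2s^2}\Bigr)\,,\qquad s\ge2\sqrt{\frac{\log(2k)}c}\;\max_j|Ce_j|\,.
\]
The tolerance $s$ does not otherwise depend on the number of constraints or on how many elements each of them involves. By Theorem~\ref{thm:smoothing}, every coordinate of $C\one_R$ is sub-Gaussian around its mean, with variance proxy at most $2s^2$.

\item \textbf{Spanning trees.} If $B$ is the signed incidence matrix of a connected graph with one column deleted, then $\mu$ is uniform on its spanning trees. The conclusions of the previous example hold for any family of linear statistics of the edge set, with $\log n$ in place of $\log(2k)$.
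\end{itemize}

\section{Conclusion}

We have shown that a determinantal measure remains easy to sample under any pair interaction whose largest eigenvalue is at most $c/\log n$, whatever its negative spectrum. This threshold is the right one for the down-up walk, up to the constant. The negative spectrum does no harm because it only adds to the contraction of the complex Langevin diffusion. The logarithm is what it costs to keep $n$ phases small at the same time.

\paragraph{Limitations}
The constant $c$ that our proof gives is very small, so the result is asymptotic. Theorem~\ref{thm:lower} concerns the walk, and it does not rule out other algorithms. It also leaves open whether a constant diagonal is admissible under geometric assumptions such as translation invariance. For Ising models, the results of~\cite{EKZ22,AKV24,MS25} allow a positive part of constant norm, which our theorem does not recover. We treat soft constraints only. Finally, Lemmas~\ref{lem:sector} and~\ref{lem:exchange} use the determinantal structure, and we do not know whether Theorem~\ref{thm:main} extends to all strongly Rayleigh measures or to all matroids.

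\end{document}
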